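\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Conical energies via Federer's cone lemma}
\author{Claude}
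\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of D\k{a}browski's three theorems on conical energies: the characterization of rectifiable measures, the characterization of big pieces of Lipschitz graphs, and the criterion for $L^2$ boundedness of odd singular integrals. The corona construction of the original proof is replaced by a version of Federer's cone lemma with a variable threshold scale. We also show that Federer's rectifiability criterion needs only finite lower density, which answers a question of D\k{a}browski.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $0<n<d$. For $x\in\R^d$, $V\in G(d,d-n)$, $\alpha\in(0,1)$ and $r>0$, consider the open cones
\[
K(x,V,\alpha)=\{y:\dist(y-x,V)<\alpha|y-x|\},\qquad K(x,V,\alpha,r)=K(x,V,\alpha)\cap B(x,r).
\]
For a Radon measure $\mu$ and $1\le p<\infty$, D\k{a}browski \cite{Dab} introduced the \emph{conical energies}
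\[
\En_{\mu,p}(x,V,\alpha,R)=\int_0^R\bigg(\frac{\mu(K(x,V,\alpha,r))}{r^n}\bigg)^p\,\frac{dr}{r},\qquad 0<R\le\infty .
\]
His paper has three main theorems. We give simpler proofs of all three, with the same hypotheses and conclusions. No result of \cite{Dab} is used. As far as we know, the original proofs were until now the only ones.

\subsection{Rectifiability}
We call $\mu$ \emph{$n$-rectifiable} if $\mu\ll\Hn$ and $\mu$ is carried by countably many Lipschitz images of $\R^n$. The upper and lower limits of $r^{-n}\mu(B(x,r))$ as $r\to0$ are denoted by $\Theta^{n,*}(\mu,x)$ and $\Theta^n_*(\mu,x)$.

\begin{theorem}[{\cite[Theorem 1.4]{Dab}}]\label{thm:rect}
Let $\mu$ be a Radon measure on $\R^d$ and let $1\le p<\infty$.
\begin{itemize}
\item[(a)] Suppose that at $\mu$-a.e.\ $x$ we have $\Theta^{n,*}(\mu,x)>0$, $\Theta^n_*(\mu,x)<\infty$, and $\En_{\mu,p}(x,V_x,\alpha_x,1)<\infty$ for some $V_x\in G(d,d-n)$ and $\alpha_x\in(0,1)$. Then $\mu$ is $n$-rectifiable.
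\item[(b)] If $\mu$ is $n$-rectifiable, then $\mu$-a.e.\ $x$ admits a plane $V_x\in G(d,d-n)$ with $\En_{\mu,p}(x,V_x,\alpha,1)<\infty$ for every $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

In \cite{Dab}, part (a) comes from a corona decomposition, applied both to $\mu$ and to a family of approximating measures. Part (b) is deduced from Tolsa's theorem on $\beta_2$ numbers \cite{Tol15}. We obtain (a) from Federer's cone lemma and (b) from Fubini's theorem. The point in (a) is to find the Lipschitz graphs \emph{before} proving $\mu\ll\Hn$: on a graph, absolute continuity follows at once from finite lower density. The criterion of Badger and Naples \cite{BN}, which involves a different conical sum, also produces graphs without assuming absolute continuity.

\begin{remark}
The proof of (a) uses the energy only to know that $\mu(K(x,V_x,\alpha_x,r))=o(r^n)$; see Proposition \ref{prop:federer}. So approximate tangent planes, positive upper density and finite lower density imply rectifiability. This answers \cite[Question 1.7]{Dab} affirmatively.
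\end{remark}

\subsection{Big pieces of Lipschitz graphs}
Call a ball $B$ \emph{admissible} for $\mu$ if it is centered on $\supp\mu$ and $0<r(B)<\diam(\supp\mu)$. Let $E\subset\R^d$ and $\mu=\Hn|_E$. The set $E$ is \emph{$n$-ADR} if $\mu(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. We take such sets to be closed, since closing them adds only an $\Hn$-null set.

\begin{definition}
An $n$-ADR set $E$ has \emph{big pieces of Lipschitz graphs} (BPLG) if, for some $\kappa,L>0$, each admissible ball $B$ satisfies $\Hn(E\cap B\cap\Gamma_B)\ge\kappa\,r(B)^n$ for some $L$-Lipschitz graph $\Gamma_B$.

A Radon measure $\mu$ has \emph{big pieces of bounded energy}, or BPBE($p$), if, for some $\alpha\in(0,1)$ and $\kappa,M_0>0$, each admissible ball $B$ has a subset $G_B$ and a plane $V_B\in G(d,d-n)$ with
\begin{equation}\label{eq:BPBE}
\mu(G_B)\ge\kappa\,\mu(B),\qquad \En_{\mu,p}(x,V_B,\alpha,r(B))\le M_0\quad\text{for }x\in G_B.
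\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.11]{Dab}}]\label{thm:BPLG}
For an $n$-ADR set $E\subset\R^d$ and $1\le p<\infty$, the BPLG property of $E$ is equivalent to the BPBE($p$) property of $\Hn|_E$.
\end{theorem}

The original proof of sufficiency rests on the main proposition of Martikainen and Orponen \cite{MO}, which is proved by an iterated deletion algorithm. We replace it by a one-paragraph random coloring, a probabilistic form of Jones' coding argument \cite{Jon}.

\subsection{Boundedness of SIOs}
Let $\mathcal K^n(\R^d)$ consist of the odd $C^2$ functions $k:\R^d\setminus\{0\}\to\R$ with $|\nabla^jk(x)|\le C_k|x|^{-n-j}$ for $j=0,1,2$. For a signed measure $\nu$ put
\[
T_\varepsilon\nu(x)=\int_{|y-x|>\varepsilon}k(y-x)\,d\nu(y),\qquad T_*\nu=\sup_{\varepsilon>0}|T_\varepsilon\nu|.
\]
Boundedness of $T_\mu$ in $L^2(\mu)$ means that the maps $f\mapsto T_\varepsilon(f\mu)$ are bounded in $L^2(\mu)$ uniformly in $\varepsilon$.

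\begin{theorem}[{\cite[Theorem 1.17]{Dab}}]\label{thm:SIO}
Suppose that a Radon measure $\mu$ on $\R^d$ has BPBE($2$) and satisfies
\begin{equation}\label{eq:growth}
\mu(B(x,r))\le C_1r^n\qquad\text{for }x\in\supp\mu,\ r>0.
\end{equation}
Then $T_\mu$ is bounded in $L^2(\mu)$ for every $k\in\mathcal K^n(\R^d)$. The bound depends only on $n,d,C_1,C_k,\alpha,\kappa$ and $M_0$.
\end{theorem}

Chang and Tolsa \cite{CT} had proved this under the stronger hypothesis BPBE($1$). Following them, D\k{a}browski builds a corona decomposition in the David--Mattila lattice, with three stopping rules and seven parameters. He then invokes Girela-Sarri\'on's estimate for singular integrals on such decompositions \cite{GS}.

We use none of these. We treat each density level separately and choose Lipschitz graphs for it greedily. Half of the mass of each chosen ball can be charged either to a scale at which a cone is heavy or to the finest scale, so the packing estimate is a simple count. The analytic estimate is then proved directly, from the orthogonality of martingale differences on ordinary dyadic cubes. The only results on singular integrals that we quote are the general ones in Theorem \ref{thm:CZ}, on which the original proof depends as well.

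Several of the analytic ideas are borrowed. Splitting $T\mu$ along trees comes from \cite{Tol04,GS}, and random lattices from \cite{NTV,Tol04}. Martingale differences of $T\mu$ were used for Cantor sets in \cite{MT}.

\subsection{Organization of the article}
Section \ref{sec:prelim} lists the facts we quote, and Section \ref{sec:main} contains the main lemma. Theorem \ref{thm:SIO} is proved in Sections \ref{sec:graphs}--\ref{sec:SIO}, Theorem \ref{thm:rect} in Sections \ref{sec:suffrect}--\ref{sec:necrect}, and Theorem \ref{thm:BPLG} in Sections \ref{sec:suffBPLG}--\ref{sec:necBPLG}. The last four sections can be read directly after Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Additional notation}
Balls are open, $r(B)$ is the radius of $B$, and $\Theta_\mu(B)=\mu(B)/r(B)^n$. Measures are extended to all sets as outer measures. We write $M_\mu$ for the centered Hardy--Littlewood maximal operator of $\mu$, which is bounded in $L^2(\mu)$. An \emph{$L$-Lipschitz graph} is the graph of an $L$-Lipschitz map $V^\perp\to V$, where $V\in G(d,d-n)$. Constants in $\lesssim$ and $\approx$ may always depend on $n,d,p,\alpha$ and $C_k$.

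When $V$ and $\alpha$ are fixed, $K(x,r)$ stands for $K(x,V,\alpha,r)$ and $\pi$ for the orthogonal projection onto $V^\perp$. Thus $y\in K(x,V,\alpha)$ means $|\pi(y-x)|<\alpha|y-x|$. Since $\mu(K(x,r))$ increases with $r$,
\begin{equation}\label{eq:onescale}
\bigg(\frac{\mu(K(x,r))}{r^n}\bigg)^p\lesssim\int_r^{2r}\bigg(\frac{\mu(K(x,s))}{s^n}\bigg)^p\,\frac{ds}{s}.
\end{equation}
The cones are open, so $\mu(K(x,r))$ and the energies are lower semicontinuous in $x$. In particular, we may take $G_B$ in \eqref{eq:BPBE} to be a Borel subset of $\supp\mu$.

\subsection{Measure theory}
Besides Rademacher's theorem and the density theorem for Radon measures, we use four textbook facts; see \cite[2.1, 2.12, 15.13, 15.21]{Mat}.
\begin{itemize}
\item[(F1)] A family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family meets a chosen ball of at least half its radius. The chosen balls, dilated by $5$, cover the family.
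\item[(F2)] A Radon measure $\nu$ on $\R^n$ with $\Theta^n_*(\nu,\cdot)<\infty$ $\nu$-a.e.\ is absolutely continuous.
\item[(F3)] If $|\pi(x-y)|\ge\beta|x-y|$ for all $x,y\in Z$, then $Z$ lies on a $\beta^{-1}$-Lipschitz graph.
\item[(F4)] An $n$-rectifiable measure is carried by countably many Lipschitz graphs.
\end{itemize}

\subsection{Calder\'on--Zygmund theory}
\begin{theorem}\label{thm:CZ}
Let $k\in\mathcal K^n(\R^d)$, and let $\sigma$ be a Radon measure satisfying \eqref{eq:growth}.
\begin{itemize}
\item[(a)] If $\sigma=\Hn|_\Gamma$ for an $L$-Lipschitz graph $\Gamma$, then $T_\sigma$ is bounded in $L^2(\sigma)$.
\item[(b)] If $\int_Q|T_\varepsilon(\sigma|_Q)|^2\,d\sigma\le C\sigma(Q)$ for all cubes $Q$ and all $\varepsilon>0$, then $T_\sigma$ is bounded in $L^2(\sigma)$.
\item[(c)] If $T_\sigma$ is bounded in $L^2(\sigma)$, then so is $f\mapsto T_*(f\sigma)$, and $\sigma\{T_*\nu>t\}\lesssim|\nu|(\R^d)/t$ for all finite signed measures $\nu$ and all $t>0$.
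\end{itemize}
In each case the bounds depend only on the constants in the hypotheses.
\end{theorem}

Part (a) is contained in \cite[Theorem 1.3]{Tol09}. Part (b) is the $T1$ theorem of \cite{NTV}; for this form see \cite[\S3.7.2]{Tol14} and \cite{Tol01}. Part (c) is \cite[Theorem 2.21]{Tol14}.

We also need an elementary estimate. If $a\ge1$, $|x-z|\le a\varepsilon$, and $\nu$ is a signed measure for which the integrals converge, then
\begin{equation}\label{eq:move}
|T_\varepsilon\nu(x)-T_\varepsilon\nu(z)|\lesssim_a\sup_{r\ge\varepsilon}\frac{|\nu|(B(x,r))}{r^n}.
\end{equation}
Indeed, both truncated kernels are $O(\varepsilon^{-n})$, and for $y\notin B(x,4a\varepsilon)$ they differ by $O(a\varepsilon|y-x|^{-n-1})$.

\section{Main lemma}\label{sec:main}

Fix $V$ and $\alpha$, and put $A_n=2\cdot192^n$. For $h\equiv0$ the next lemma is essentially due to Federer \cite{Fed}; see \cite[Lemma 15.14]{Mat}. We observe that his argument with two cones still works when each point $x$ has its own threshold scale $h(x)$, below which nothing is known.

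\begin{lemma}[main lemma]\label{lem:main}
Let $\mu$ be a Radon measure, $E$ a subset of a ball $B$, and $\tau>0$. Let $h:E\to[0,\infty)$ take finitely many values, and suppose that
\begin{equation}\label{eq:light}
\mu(K(x,r))\le\tau r^n\qquad\text{for }x\in E,\ h(x)<r\le8r(B).
\end{equation}
Then there is a set $Z\subset E$, contained in an $(8/\alpha)$-Lipschitz graph, such that
\[
\mu\{x\in E:\dist(x,Z)>h(x)\}\le A_n\alpha^{-n}\tau\,r(B)^n.
\]
\end{lemma}

\begin{proof}
Put $\beta=\alpha/8$. Say that $x,y\in E$ \emph{conflict} if
\[
|\pi(x-y)|<\beta|x-y|\qquad\text{and}\qquad|x-y|>\max(h(x),h(y)).
\]
Let $E_1$ be the set of points that conflict with some point, and let $E_0=E\setminus E_1$.

Go through the values $s$ of $h$ in increasing order. At each step add to $Z$ a maximal subset of $E_0\cap\{h=s\}$ whose points are at distance greater than $s$ from each other and from all earlier points. Then $\dist(x,Z)\le h(x)$ on $E_0$. Distinct points $z,z'\in Z$ satisfy $|z-z'|>\max(h(z),h(z'))$ and do not conflict. Hence (F3) applies to $Z$.

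It remains to bound $\mu(E_1)$. For $x\in E_1$ set
\[
H(x)=\sup\{|x-y|:y\text{ conflicts with }x\}\in(h(x),2r(B)].
\]
Apply (F1) to the balls $B(\pi(x),\beta H(x)/3)$ in $V^\perp$, and let $X\subset E_1$ index the chosen ones. They are disjoint and lie in a ball of radius $2r(B)$, so
\[
\sum_{x\in X}H(x)^n\le(48\,r(B)/\alpha)^n.
\]
For each $x\in X$ fix a point $x'$ that conflicts with $x$ and has $|x-x'|>H(x)/2$.

Let $z\in E_1$. There is $x\in X$ such that, writing $H=H(x)$, we have $H(z)\le2H$ and $|\pi(z-x)|<\beta H$. Then $|z-x|\le2H$: otherwise $z$ would conflict with $x$, contrary to the definition of $H$. Thus the point $w\in\{x,x'\}$ farther from $z$ satisfies
\[
H/4<|z-w|\le3H,\qquad|\pi(z-w)|<2\beta H=\alpha H/4.
\]
So $z\in K(x,4H)\cup K(x',4H)$. Since $h(x),h(x')<4H\le8r(B)$, we may use \eqref{eq:light} for both cones, and
\[
\mu(E_1)\le2\tau\sum_{x\in X}(4H(x))^n\le A_n\alpha^{-n}\tau\,r(B)^n.\qedhere
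\]
\end{proof}

\section{Construction of Lipschitz graphs}\label{sec:graphs}

In this section and the next, $\mu$ satisfies \eqref{eq:growth} and $\diam(\supp\mu)\le1/2$. We fix $V$, $\alpha$ and an integer $N\ge1$. No constant will depend on $N$. Write
\[
r_j=2^{-j},\qquad\theta_j(x)=\Theta_\mu(B(x,r_j)),\qquad
\En(\mu)=C_1^2\mu(\R^d)+\int\En_{\mu,2}(x,V,\alpha,\infty)\,d\mu(x).
\]

\begin{lemma}\label{lem:graphs}
There is a finite or infinite sequence $\F$ of balls with radii in $\{r_0,\dots,r_N\}$, listed so that $\Theta_\mu(B)$ is non-increasing, and there are non-empty sets $Z_B\subset B$, each contained in an $(8/\alpha)$-Lipschitz graph, with the following properties.
\begin{itemize}
\item[(a)] For each $x\in\supp\mu$ and $0\le l\le N$ there are $0\le i\le l$ and $B\in\F$ such that
\[
r_i\le r(B),\qquad\dist(x,Z_B)\le3r_i,\qquad\theta_l(x)\le2\cdot2^{-(l-i)/4}\,\Theta_\mu(B).
\]
\item[(b)] $\sum_{B\in\F}\Theta_\mu(B)^2\mu(8B)\lesssim\En(\mu)$.
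\end{itemize}
\end{lemma}

\begin{proof}
Fix a level $\lambda\in2^{\Z}$ with $\lambda\le C_1$. Let $\mathcal B_\lambda$ be the family of balls $B(x,r_j)$, with $x\in\supp\mu$ and $0\le j\le N$, that satisfy
\begin{equation}\label{eq:doubling}
\lambda\le\Theta_\mu(B)<2\lambda,\qquad\Theta_\mu(8B)\le2\,\Theta_\mu(B).
\end{equation}
Put $\tau=\alpha^n\lambda/(2A_n)$ and
\[
\Bad_\lambda(x)=\{r_N\}\cup\{r_i:i\in\Z,\ i<N,\ \mu(K(x,r_i))>\tau r_{i+1}^n\}.
\]
For $x\in B\in\mathcal B_\lambda$, let $h_B(x)$ be the largest element of $\Bad_\lambda(x)$ not exceeding $8r(B)$. Then \eqref{eq:light} holds with $E=B$ and $h=h_B$. Lemma \ref{lem:main} gives a set $Z_B\subset B$ whose exceptional set has measure at most $\lambda r(B)^n/2$. Therefore
\begin{equation}\label{eq:half}
\mu(Y_B)\ge\mu(B)/2,\qquad\text{where }Y_B=\{x\in B:\dist(x,Z_B)\le h_B(x)\}.
\end{equation}
In particular $Z_B\ne\varnothing$.

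We select a family $\F_\lambda\subset\mathcal B_\lambda$ greedily. For $j=0,\dots,N$ in turn, keep adding balls $B'\in\mathcal B_\lambda$ of radius $r_j$ such that
\begin{equation}\label{eq:select}
\dist(B',Z_B)>2r(B')\qquad\text{for all previously selected }B,
\end{equation}
until none is left. Selected balls of equal radius are disjoint, because $\varnothing\ne Z_B\subset B$. So $\F_\lambda$ is finite, and $\F=\bigcup_\lambda\F_\lambda$ can be listed as required.

To prove (a), choose $i\in\{0,\dots,l\}$ maximizing $2^{i/4}\theta_i(x)$. Then $\theta_l(x)\le2^{-(l-i)/4}\theta_i(x)$. Moreover $\theta_{i-3}(x)\le2\theta_i(x)$; when $i<3$ this uses $\theta_{i-3}(x)\le\theta_0(x)$, which holds as $\supp\mu\subset B(x,1)$. Thus $B'=B(x,r_i)$ belongs to some $\mathcal B_\lambda$. Whether or not $B'$ was selected, some $B\in\F_\lambda$ has $r(B)\ge r_i$ and $\dist(B',Z_B)\le2r_i$. This ball satisfies (a).

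To prove (b), we claim that
\begin{equation}\label{eq:count}
\sum_{B\in\F_\lambda}\one_{Y_B}(x)\le3\,\#\Bad_\lambda(x).
\end{equation}
Fix $s\in\Bad_\lambda(x)$ and consider the balls $B\in\F_\lambda$ with $x\in Y_B$ and $h_B(x)=s$. They all contain $x$, so their radii are distinct. If $B$ is the first of them to be selected and $B'$ is another, then \eqref{eq:select} gives
\[
2r(B')<\dist(x,Z_B)\le s\le8r(B').
\]
This leaves two possible values for $r(B')$, and \eqref{eq:count} follows.

A scale $r_i\ne r_N$ lies in $\Bad_\lambda(x)$ only if $\lambda\lesssim\mu(K(x,r_i))/r_i^n$. Summing geometric series in $\lambda$ and using \eqref{eq:onescale}, we get
\[
\sum_{\lambda}\lambda^2\,\#\Bad_\lambda(x)\lesssim C_1^2+\sum_{i\in\Z}\bigg(\frac{\mu(K(x,r_i))}{r_i^n}\bigg)^2\lesssim C_1^2+\En_{\mu,2}(x,V,\alpha,\infty).
\]
By \eqref{eq:doubling} and \eqref{eq:half}, $\Theta_\mu(B)^2\mu(8B)\lesssim\lambda^2\mu(Y_B)$ for $B\in\F_\lambda$. So (b) follows on integrating \eqref{eq:count}.
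\end{proof}

\section{Top cubes and packing estimate}\label{sec:top}

Seen from a point $x$, the set $Z_B$ is relevant between the scales $r(B)$ and $\dist(x,Z_B)+r_N$. We record these two scales in a weight. Let $\omega(t)=\min(t,1/t)^{1/2}$, and define $w_j\ge0$ by
\[
w_j(x)^2=\sum_{B\in\F}\Theta_\mu(B)^2\,\one_{8B}(x)\bigg[\omega\bigg(\frac{r(B)}{r_j}\bigg)+\omega\bigg(\frac{\dist(x,Z_B)+r_N}{r_j}\bigg)\bigg].
\]
Since $\sum_{j\in\Z}\omega(2^jt)\lesssim1$ for $t>0$, Lemma \ref{lem:graphs}(b) gives the packing estimate
\begin{equation}\label{eq:packing}
\sum_{j=0}^N\int w_j^2\,d\mu\lesssim\En(\mu).
\end{equation}

Now take any translate of the usual lattice of half-open dyadic cubes, scaled so that cubes of generation $j$ have side $r_j/(2d)$. Their diameter is less than $r_j/2$. We use only the generations $0,\dots,N$, and $Q_j(x)$ denotes the cube of generation $j$ containing $x$. Note that the weights $w_j$ do not depend on the lattice.

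A cube $Q$ of generation $j$ is \emph{close} to $B\in\F$ if $r_j\le r(B)$ and $\dist(Q,Z_B)\le3r_j$. The \emph{label} of $Q$ is the first ball of $\F$ to which it is close, if there is one. Let $\Top$ consist of the cubes of generations $0$ and $N$, the cubes without a label, and the cubes whose label is not also the label of their parent. If $R\in\Top$ has generation $j<N$ and $x\in R$, let $j^+(x)$ be the least $i>j$ with $Q_i(x)\in\Top$.

\begin{lemma}\label{lem:top}
Let $R\in\Top$ have generation $j$.
\begin{itemize}
\item[(a)] For $x\in R\cap\supp\mu$ and $0\le l\le N$ we have $\theta_l(x)\lesssim2^{|l-j|/4}w_j(x)$.
\item[(b)] If $j<N$, then $\theta_l(x)\lesssim\inf_Rw_j$ for $x\in R\cap\supp\mu$ and $j\le l<j^+(x)$.
\item[(c)] If $j<N$, there is an $(8/\alpha)$-Lipschitz graph $\Gamma_R$ with $\dist(x,\Gamma_R)\le8r_{j^+(x)}$ for all $x\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
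We first show that for all $y\in R$ and $0\le i\le N$,
\begin{equation}\label{eq:key}
Q_i(y)\text{ is close to }B\quad\Longrightarrow\quad\Theta_\mu(B)\lesssim2^{|i-j|/4}w_j(y).
\end{equation}
Let $I_B$ be the set of $m\in\{0,\dots,N\}$ for which $Q_m(y)$ is close to $B$. The condition $\dist(Q_m(y),Z_B)\le3r_m$ passes to ancestors, so $I_B$ is an interval of integers. Suppose it is non-empty. Then $y\in8B$. The first element $m$ of $I_B$ has $r_m=r(B)$, and the last one has $r_m\le\dist(y,Z_B)+r_N\le5r_m$. By the definition of $w_j$,
\begin{equation}\label{eq:endpoint}
\Theta_\mu(B)\lesssim2^{|m-j|/4}w_j(y)\qquad\text{if $m$ is an endpoint of }I_B.
\end{equation}

Let $i\in I_B$. If $j\notin I_B$ or $j\in\{0,N\}$, then an endpoint of $I_B$ lies in the closed interval between $i$ and $j$, and \eqref{eq:key} follows. Otherwise, let $B'$ be the first ball of $\F$ to which $R$ or its parent is close. They are not both close to $B'$, for then they would share a label and $R$ would not be in $\Top$. So $j-1$ or $j$ is an endpoint of $I_{B'}$, and \eqref{eq:endpoint} gives $\Theta_\mu(B)\le\Theta_\mu(B')\lesssim w_j(y)$. This proves \eqref{eq:key}.

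Given $x$ and $l$, take $i\le l$ and $B$ from Lemma \ref{lem:graphs}(a). Then $Q_i(x)$ is close to $B$, and $\theta_l(x)\lesssim2^{-(l-i)/4}\Theta_\mu(B)$. Part (a) follows from \eqref{eq:key} with $y=x$, because $|i-j|\le|l-j|+(l-i)$.

For (b), let $y\in R$ be arbitrary. If $i\le j$, then $Q_i(x)=Q_i(y)$ and $j-i\le l-i$, so \eqref{eq:key} gives $\theta_l(x)\lesssim w_j(y)$. If $j<i\le l<j^+(x)$, then $Q_i(x)$ and $R$ have the same label $B_R$. Applying \eqref{eq:key} to $R=Q_j(y)$, we get $\theta_l(x)\lesssim\Theta_\mu(B)\le\Theta_\mu(B_R)\lesssim w_j(y)$.

For (c), if $R$ has a label $B_R$, take a graph containing $Z_{B_R}$. It works because $Q_{j^+(x)-1}(x)$ is close to $B_R$. If $R$ has no label, then $j^+\equiv j+1$, and any $n$-plane meeting $R$ will do.
\end{proof}

\section{Application to singular integral operators}\label{sec:SIO}

\subsection{Measures near a graph}
The next lemma transfers Theorem \ref{thm:CZ}(a) to a nearby measure. The method, duality followed by a Cotlar-type inequality, goes back to David \cite[Part III]{Dav}; compare \cite[Section 7]{GS}.

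\begin{lemma}\label{lem:near}
Let $\Gamma$ be an $L$-Lipschitz graph and $\nu$ a finite measure carried by a Borel set $X$. Let $\rho:X\to(0,\infty)$ be a Borel function with finitely many values. Suppose that for all $x\in X$
\[
\dist(x,\Gamma)\le\rho(x),\qquad\nu(B(x,r))\le\Lambda r^n\quad\text{for }r\ge\rho(x).
\]
Then $\int|T_{\rho(x)}\nu(x)|^2\,d\nu(x)\lesssim_L\Lambda^2\nu(X)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\Lambda=1$. Put $\sigma=\Hn|_\Gamma$, and for $x\in X$ let
\[
s(x)=\inf_{x'\in X}\big(\rho(x')+|x-x'|\big),\qquad B_x=B(x,2s(x)).
\]
Then $\dist(x,\Gamma)\le s(x)\le\rho(x)$ and $s\ge\min\rho>0$. Also $5B_x\subset B(x',12s(x))$ for some $x'\in X$ with $\rho(x')\le2s(x)$. Hence $\nu(5B_x)\lesssim s(x)^n\lesssim\sigma(B_x)$. It follows that
\begin{equation}\label{eq:embed}
\begin{gathered}
\text{if }|v(x)|\le u(z)\text{ for all }x\in X\text{ and }z\in\Gamma\cap B_x,\\
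\text{then }\|v\|_{L^2(\nu)}\lesssim\|u\|_{L^2(\sigma)}.
\end{gathered}
\end{equation}
Indeed, (F1) applied to the balls $B_x$ with $|v(x)|>t$ gives $\nu\{|v|>t\}\lesssim\sigma\{u>t\}$.

Define $Sg(x)=T_{s(x)/2}(g\sigma)(x)$. By \eqref{eq:move}, $|Sg(x)|\lesssim T_*(g\sigma)(z)+M_\sigma g(z)$ for $z\in\Gamma\cap B_x$. So $S:L^2(\sigma)\to L^2(\nu)$ is bounded, by \eqref{eq:embed} and Theorem \ref{thm:CZ}(a),(c). Therefore its adjoint
\[
S^*f(z)=-\int_{|y-z|>s(y)/2}k(y-z)f(y)\,d\nu(y)
\]
is bounded from $L^2(\nu)$ to $L^2(\sigma)$.

Fix $x\in X$, and write $\rho=\rho(x)$ and $D=B(x,5\rho)$. If $z\in B(x,2\rho)$ and $y\in X\setminus D$, then $|y-z|>(\rho+|y-x|)/2\ge\max(\rho,s(y)/2)$. Using \eqref{eq:move} and the growth of $\nu$ at $x$, we obtain
\[
S^*\one_D(z)-S^*1(z)=T_\rho(\nu|_{\R^d\setminus D})(z)=T_\rho\nu(x)+O(1).
\]
Average this over $z\in B(x,2\rho)$ with respect to $\sigma$. By Cauchy--Schwarz, the average of $|S^*\one_D|$ is $\lesssim(\nu(D)/\rho^n)^{1/2}\lesssim1$. Since $B_x\subset B(x,2\rho)$, the average of $|S^*1|$ is $\lesssim M_\sigma(S^*1)(z')$ for every $z'\in\Gamma\cap B_x$. Applying \eqref{eq:embed} to $v(x)=(|T_{\rho(x)}\nu(x)|-C)_+$, with $C$ a large constant, we conclude that
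\[
\int|T_{\rho(x)}\nu(x)|^2\,d\nu(x)\lesssim\nu(X)+\|S^*1\|_{L^2(\sigma)}^2\lesssim\nu(X).\qedhere
\]
\end{proof}

\subsection{A single direction}
\begin{prop}\label{prop:T1}
Let $\mu$ be a compactly supported Radon measure satisfying \eqref{eq:growth}. For any $V$, $\alpha$, $k\in\mathcal K^n(\R^d)$ and $\varepsilon>0$,
\[
\|T_\varepsilon\mu\|_{L^2(\mu)}^2\lesssim\En(\mu)=C_1^2\mu(\R^d)+\int\En_{\mu,2}(x,V,\alpha,\infty)\,d\mu(x).
\]
\end{prop}

\begin{proof}
The statement is scale invariant, so assume $\diam(\supp\mu)\le1/2$. Then only $\varepsilon<1/2$ matters. Choose $N\ge1$ with $r_{N+1}\le\varepsilon<r_N$, and use the notation of Sections \ref{sec:graphs} and \ref{sec:top}. All points $x$ below lie in $\supp\mu$.

Take a smooth radial function $\varphi$ with $\one_{B(0,1/2)}\le\varphi\le\one_{B(0,1)}$, and set
\[
k_l(z)=k(z)\big(\varphi(2^lz)-\varphi(2^{l+1}z)\big),\qquad f_l(x)=\int k_l(y-x)\,d\mu(y),\qquad F_j=\sum_{0\le l<j}f_l.
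\]
The kernel $k_l$ is odd, vanishes off $B(0,r_l)$, and satisfies $|k_l|+r_l|\nabla k_l|\lesssim r_l^{-n}$. Since $|T_\varepsilon\mu-F_N|\lesssim C_1$ on $\supp\mu$, it suffices to estimate $F_N$.

Let $\Av_j$ denote averaging with respect to $\mu$ over the cubes of generation $j$. Put
\[
D_j=\Av_jF_N-F_j,\qquad\delta_j(x)=\dist(x,\partial Q_j(x))/r_j\le1.
\]
Fix $R\in\Top$ of generation $j$, and let $W(R)=\int_Rw_j^2\,\delta_j^{-1/2}\,d\mu$. We claim that
\begin{align}
\int_R|D_j|^2\,d\mu&\lesssim W(R),\label{eq:error}\\
\int_R|F_{j^+(x)}(x)-F_j(x)|^2\,d\mu(x)&\lesssim W(R)\qquad\text{if }j<N.\label{eq:tree}
\end{align}

Write $f_l^R(x)=\int_Rk_l(y-x)\,d\mu(y)$. For $x\in R$, the difference $f_l(x)-f_l^R(x)$ is $O(\theta_l(x))$, and it vanishes unless $2^{l-j}<1/\delta_j(x)$. So Lemma \ref{lem:top}(a) gives
\begin{equation}\label{eq:outside}
u_R:=\sum_{j\le l<N}|f_l-f_l^R|\lesssim w_j\,\delta_j^{-1/4}\qquad\text{on }R\cap\supp\mu.
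\end{equation}
The same lemma, together with $\theta_{-1}\le\theta_0$, shows that for $x,y\in R$
\[
|F_j(y)-F_j(x)|\lesssim\sum_{0\le l<j}2^{l-j}\theta_{l-1}(x)\lesssim w_j(x).
\]
Since $k_l$ is odd, $\int_Rf_l^R\,d\mu=0$. Hence, on $R$,
\[
|D_j|\le|\Av_jF_j-F_j|+|\Av_j(F_N-F_j)|\lesssim w_j+\Av_ju_R,
\]
and \eqref{eq:error} follows from \eqref{eq:outside}.

For \eqref{eq:tree}, take $\nu=\mu|_R$ and $\rho(x)=8r_{j^+(x)}$. By Lemma \ref{lem:top}(b),(c), the hypotheses of Lemma \ref{lem:near} hold with $X=R\cap\supp\mu$, $\Gamma=\Gamma_R$ and $\Lambda\lesssim\inf_Rw_j$. (For radii above $r_j$, use $\mu(R)\le\theta_j(x)r_j^n$.) Since $\diam R<r_j/2$, telescoping gives
\[
\sum_{j\le l<j^+(x)}f_l^R(x)=\int k(y-x)\big(1-\varphi(2^{j^+(x)}(y-x))\big)\,d\nu(y)=T_{\rho(x)}\nu(x)+O(\Lambda).
\]
Now \eqref{eq:tree} follows from Lemma \ref{lem:near} and \eqref{eq:outside}.

For $R\in\Top$ of generation $j<N$, let $\Delta_R=\one_R\,(\Av_{j^+}F_N-\Av_jF_N)$. This function has mean zero and is constant on each maximal $\Top$ cube strictly inside $R$. Consequently the decomposition
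\[
F_N=\Av_0F_N+\sum_R\Delta_R+(F_N-\Av_NF_N)
\]
is orthogonal in $L^2(\mu)$. Its first and last terms are $D_0$ and $-D_N$. On $R$ we have $\Delta_R=D_{j^+}-D_j+(F_{j^+}-F_j)$. We apply \eqref{eq:tree} and \eqref{eq:error}, the latter at most twice for each $\Top$ cube, and get
\[
\|F_N\|_{L^2(\mu)}^2\lesssim\sum_{R\in\Top}W(R)\le\sum_{j=0}^N\int w_j^2\,\delta_j^{-1/2}\,d\mu.
\]

Neither $F_N$ nor $w_j$ depends on the lattice. Translate the lattice by a vector uniformly distributed in a cube of generation $0$. The position of $x$ within $Q_j(x)$ is then uniform, so the expectation of $\delta_j(x)^{-1/2}$ is a finite dimensional constant. Taking expectations and using \eqref{eq:packing} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SIO}}
We finish as in \cite{Dab}, with the $T1$ theorem and a good lambda inequality. Constants may now depend on $C_1,\kappa$ and $M_0$.

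Let $B$ be admissible and $Q$ any cube. The measure $\sigma=\mu|_{G_B\cap Q}$ has mass at most $C_1r(B)^n$. Hence $\En_{\sigma,2}(x,V_B,\alpha,\infty)\le M_0+C_1^2$ on $G_B$, and Proposition \ref{prop:T1} gives $\|T_\varepsilon\sigma\|_{L^2(\sigma)}^2\lesssim\mu(G_B\cap Q)$. By Theorem \ref{thm:CZ}(b),(c) applied to $\mu|_{G_B}$,
\begin{equation}\label{eq:weak}
\mu(G_B)\gtrsim\mu(B),\qquad\mu\{x\in G_B:T_*\nu(x)>t\}\lesssim|\nu|(\R^d)/t
\end{equation}
for all finite signed measures $\nu$ and all $t>0$. In fact every ball $B$ centered on $\supp\mu$ has a subset $G_B$ satisfying \eqref{eq:weak}. If $r(B)=\diam(\supp\mu)$, shrink $B$ slightly. If $r(B)$ is larger, use the heaviest of a bounded number of admissible balls covering $\supp\mu$.

The remaining argument is standard; see \cite[Part III]{Dav} and \cite[Theorem 2.22]{Tol14}. We include it because it is usually stated for cubes. Let $f$ be bounded with compact support, fix $\varepsilon_0>0$, and put $g=\sup_{\varepsilon>\varepsilon_0}|T_\varepsilon(f\mu)|$. This function is lower semicontinuous and is $O((1+|x|)^{-n})$, so $g\in L^2(\mu)$.

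For $t>0$ let $\Omega=\{g>t\}$, a bounded open set. By (F1), we can cover $\Omega\cap\supp\mu$ by balls $B_i=B(x_i,\dist(x_i,\Omega^c)/10)$, with $x_i\in\Omega\cap\supp\mu$, such that the balls $\frac15B_i$ are disjoint. The balls $4B_i$ lie in $\Omega$. They have bounded overlap, since those containing a given point have comparable radii. Thus $\mu(\bigcup_iG_{B_i})\ge c\,\mu(\Omega)$ for a constant $c\in(0,1)$. Fix $\eta>0$ with $(1+\eta)^2(1-c/2)<1$, and for small $\gamma>0$ put
\[
P=\{g>(1+\eta)t,\ M_\mu f\le\gamma t\}\cap\supp\mu.
\]

Suppose $x\in P\cap B_i$, and pick $z\notin\Omega$ with $|z-x|\le11r(B_i)$. For $\varepsilon>\varepsilon_0$ and $\varepsilon'=\max(\varepsilon,3r(B_i))$, the size of the kernel and \eqref{eq:move} give
\[
|T_\varepsilon(\one_{\R^d\setminus2B_i}f\mu)(x)|\le|T_{\varepsilon'}(f\mu)(x)|+CM_\mu f(x)\le g(z)+C'M_\mu f(x)\le(1+C'\gamma)t.
\]
So $T_*(\one_{2B_i}f\mu)(x)>\eta t/2$ if $\gamma$ is small. Also $\int_{2B_i}|f|\,d\mu\le\gamma t\,\mu(4B_i)$, because $2B_i\subset B(x,3r(B_i))\subset4B_i$. By \eqref{eq:weak}, $\mu(P\cap G_{B_i})\lesssim(\gamma/\eta)\mu(4B_i)$. Summing over $i$ and fixing $\gamma$ small enough, we get $\mu(P)\le(1-c/2)\mu(\Omega)$. Integration against $2t\,dt$ yields
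\[
(1+\eta)^{-2}\|g\|_{L^2(\mu)}^2\le(1-c/2)\|g\|_{L^2(\mu)}^2+\gamma^{-2}\|M_\mu f\|_{L^2(\mu)}^2.
\]
Hence $\|g\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\mu)}$, uniformly in $\varepsilon_0$. The theorem follows by density.\qed

\section{Sufficient condition for rectifiability}\label{sec:suffrect}

By \eqref{eq:onescale}, finite energy at $x$ implies $\mu(K(x,V_x,\alpha_x,r))=o(r^n)$. So Theorem \ref{thm:rect}(a) is a special case of the next proposition. It is Federer's criterion \cite{Fed}, except that the upper density may be infinite.

\begin{prop}\label{prop:federer}
Let $\mu$ be a Radon measure. Suppose that for $\mu$-a.e.\ $x$ there are $V_x\in G(d,d-n)$ and $\alpha_x\in(0,1)$ such that
\begin{equation}\label{eq:federer}
\limsup_{r\to0}\frac{\mu(K(x,V_x,\alpha_x,r))}{r^n}<\frac{\alpha_x^n}{2^nA_n}\,\Theta^{n,*}(\mu,x).
\end{equation}
Then $\mu$ is carried by countably many Lipschitz graphs. If also $\Theta^n_*(\mu,x)<\infty$ for $\mu$-a.e.\ $x$, then $\mu$ is $n$-rectifiable.
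\end{prop}

\begin{proof}
Among all countable unions of Lipschitz graphs choose one, $S$, that maximizes a finite measure equivalent to $\mu$. Then $\mu(\Gamma\setminus S)=0$ for every Lipschitz graph $\Gamma$.

Given $V$, $\alpha$ and $\tau,\rho>0$, consider the Borel set $E$ of points $x\notin S$ with
\[
\Theta^{n,*}(\mu,x)>A_n\alpha^{-n}\tau,\qquad\mu(K(x,V,\alpha,r))\le\tau r^n\quad\text{for }0<r\le\rho.
\]
The set $E$ meets every Lipschitz graph in a null set. So Lemma \ref{lem:main} with $h\equiv0$ gives $\mu(E\cap B)\le A_n\alpha^{-n}\tau\,r(B)^n$ for all balls with $r(B)\le\rho/8$. Hence no point of $E$ is a $\mu$-density point of $E$, and $\mu(E)=0$.

Let $V$ range over a countable dense set and $\alpha,\tau,\rho$ over the rationals. The resulting sets $E$ contain every $x\notin S$ that satisfies \eqref{eq:federer}. Indeed, take $\alpha\in(\alpha_x/2,\alpha_x)$, then $V$ with $K(0,V,\alpha)\subset K(0,V_x,\alpha_x)$, then $\tau$ strictly between the two sides of \eqref{eq:federer}, and finally $\rho$ small. Thus $\mu(\R^d\setminus S)=0$.

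Now suppose that the lower density is finite $\mu$-a.e. Let $\Gamma$ be an $L$-Lipschitz graph over $V^\perp$, and let $\nu$ be the image of $\mu|_\Gamma$ under $\pi$. For $x\in\Gamma$ we have $\nu(B(\pi(x),r))\le\mu(B(x,(1+L)r))$. By (F2), $\nu$ is absolutely continuous. Since $\pi$ maps $\Hn$-null sets to null sets, $\mu|_\Gamma\ll\Hn$. Therefore $\mu\ll\Hn$.
\end{proof}

\section{Necessary condition for rectifiability}\label{sec:necrect}

Both necessary conditions follow from one computation. Discrete forms of it, for cones with a fixed direction, appear in \cite[Section 11]{Dab} and \cite[Section 3]{BN}. For a Lipschitz graph $\Gamma$, a point $x\in\Gamma$ and $c>0$, put
\[
U_c(x)=\{y\in\R^d:\dist(y,\Gamma)>c|y-x|\}.
\]

\begin{lemma}\label{lem:fubini}
If $\Gamma$ is an $L$-Lipschitz graph and $\nu$ is a finite measure, then
\[
\int_\Gamma\int_0^\infty\frac{\nu(U_c(x)\cap B(x,r))}{r^n}\,\frac{dr}{r}\,d\Hn(x)\lesssim_Lc^{-n}\nu(\R^d).
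\]
\end{lemma}

\begin{proof}
The inner integral equals $\frac1n\int_{U_c(x)}|y-x|^{-n}\,d\nu(y)$. Fix $y\notin\Gamma$ and let $\delta=\dist(y,\Gamma)$. The points $x\in\Gamma$ with $y\in U_c(x)$ satisfy $\delta\le|y-x|<\delta/c$. So the integral of $|y-x|^{-n}$ over these points is $\lesssim_Lc^{-n}$. Now apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}(b)]
By (F4) and $\mu\ll\Hn$, it is enough to prove the conclusion at $\Hn$-a.e.\ point of a given Lipschitz graph $\Gamma$. Apply Lemma \ref{lem:fubini} to $\mu|_{B(0,m)}$ for $m=1,2,\dots$. For $\Hn$-a.e.\ $x\in\Gamma$ we get
\begin{equation}\label{eq:finite}
\int_0^1\frac{\mu(U_c(x)\cap B(x,r))}{r^n}\,\frac{dr}{r}<\infty\qquad\text{for all rational }c>0.
\end{equation}
By Rademacher's theorem, we may also assume that there is $W\in G(d,n)$ with $\dist(z-x,W)=o(|z-x|)$ as $z\to x$ in $\Gamma$. Put $V_x=W^\perp$, and let $\alpha\in(0,1)$ be arbitrary.

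If $y\in K(x,V_x,\alpha)$, then $\dist(y-x,W)>\sqrt{1-\alpha^2}\,|y-x|$. A point $z\in\Gamma$ nearest to $y$ has $|z-x|\le2|y-x|$. Hence, as $y\to x$ in the cone,
\[
\dist(y,\Gamma)\ge\dist(y-x,W)-\dist(z-x,W)\ge\big(\sqrt{1-\alpha^2}-o(1)\big)|y-x|.
\]
So for a rational $0<c<\sqrt{1-\alpha^2}$ and all small $r$ we have $K(x,V_x,\alpha,r)\subset U_c(x)$. By \eqref{eq:finite}, $\En_{\mu,1}(x,V_x,\alpha,1)<\infty$. Then \eqref{eq:onescale} shows that $r^{-n}\mu(K(x,V_x,\alpha,r))$ is bounded for $r\le1$. The energy is therefore finite for every $p\ge1$.
\end{proof}

\section{Sufficient condition for BPLG}\label{sec:suffBPLG}

The following lemma takes the place of the main proposition of \cite{MO}. It needs no regularity of the measure.

\begin{lemma}\label{lem:color}
Let $\mu$ be a Radon measure, $F$ a bounded Borel set, $V\in G(d,d-n)$ and $\beta\in(0,1)$. For $x\in F$, let $J(x)$ be the set of $j\in\Z$ such that some $y\in F\cap K(x,V,\beta)$ has $2^{-j}\le|x-y|<2^{1-j}$. If $\#J(x)\le M$ for all $x\in F$, then some $\beta^{-1}$-Lipschitz graph $\Gamma$ satisfies
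\[
\mu(F\cap\Gamma)\ge(5d)^{-dM}\mu(F).
\]
\end{lemma}

\begin{proof}
For each $j$, tile $\R^d$ by a grid of cubes of side $2^{-j}/(2d)$. Color each cube by its position in the grid modulo $5d$ in every coordinate. This uses $(5d)^d$ colors, and two points at a distance in $[2^{-j},2^{1-j})$ never have the same $j$-th color.

Choose colors $c_j$, $j\in\Z$, independently and uniformly. Let $Z$ be the set of $x\in F$ whose $j$-th color is $c_j$ for every $j\in J(x)$. The sets $\{x\in F:j\in J(x)\}$ are relatively open, so this condition is jointly measurable. Each $x\in F$ lies in $Z$ with probability at least $(5d)^{-dM}$. Hence $\mu(Z)\ge(5d)^{-dM}\mu(F)$ for some choice of colors.

Suppose $x,y\in Z$ and $y\in K(x,V,\beta)$. By symmetry of the cones, the integer $j$ with $2^{-j}\le|x-y|<2^{1-j}$ lies in both $J(x)$ and $J(y)$. Then $x$ and $y$ both have $j$-th color $c_j$, which is impossible. So (F3) applies to $Z$.
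\end{proof}

\begin{proof}[Proof that BPBE($p$) implies BPLG]
Let $\mu=\Hn|_E$ and let $B$ be admissible. We use Lemma \ref{lem:color} with $F=G_B$, $V=V_B$ and $\beta=\alpha/2$. The scales are counted as in \cite{MO,Dab}. Let $j\in J(x)$, and let $y$ be a corresponding point of $F$. The triangle inequality gives
\[
B(y,\alpha2^{-j}/4)\subset K(x,V,\alpha,3\cdot2^{-j}).
\]
Since $E$ is $n$-ADR, this cone has measure $\gtrsim2^{-jn}$. We have $2^{-j}<2r(B)$, so all but at most four $j\in J(x)$ satisfy $6\cdot2^{-j}\le r(B)$. Summing \eqref{eq:onescale} with $r=3\cdot2^{-j}$ over those $j$, we get $\#J(x)\le4+CM_0$, with $C$ independent of $B$ and $x$. Lemma \ref{lem:color} now gives a $(2/\alpha)$-Lipschitz graph $\Gamma$ with $\mu(B\cap\Gamma)\gtrsim\mu(G_B)\gtrsim r(B)^n$, uniformly in $B$.
\end{proof}

\section{Necessary condition for BPLG}\label{sec:necBPLG}

\begin{proof}[Proof that BPLG implies BPBE($p$)]
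Let $\mu=\Hn|_E$ and let $B$ be admissible. Take an $L$-Lipschitz graph $\Gamma$ over some $V^\perp$ with $\mu(B\cap\Gamma)\ge\kappa\,r(B)^n$, and put $\alpha=1/(2+2L)$. For $x,z\in\Gamma$ and $y\in K(x,V,\alpha)$,
\[
|y-x|\le|y-z|+(1+L)|\pi(z-x)|<(2+L)|y-z|+\tfrac12|y-x|.
\]
Thus $K(x,V,\alpha)\subset U_c(x)$ with $c=1/(4+2L)$. Since $E$ is $n$-ADR, the $p$-energy at points of $E$ is at most a constant times the $1$-energy. Lemma \ref{lem:fubini} with $\nu=\mu|_{2B}$ therefore gives
\[
\int_{B\cap\Gamma}\En_{\mu,p}(x,V,\alpha,r(B))\,d\mu(x)\lesssim\mu(2B)\lesssim r(B)^n.
\]
By Chebyshev's inequality, there is $M_0$, independent of $B$, such that the integrand is at most $M_0$ on a set $G_B\subset B\cap\Gamma$ with $\mu(G_B)\ge\kappa\,r(B)^n/2\gtrsim\mu(B)$. This is \eqref{eq:BPBE}, and Theorem \ref{thm:BPLG} is proved.
\end{proof}

\end{document}
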